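\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Mean type by one barrier]{Mean type and Martin functions in Denjoy domains: a proof by one barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Volberg and Yuditskii compared the growth of an entire function of bounded characteristic in a Denjoy domain with that of the Martin function. Their theorem bounds the resulting mean type by the exponent of the singular factor. We derive it from Harnack's inequality and the maximum principle in a square, with the barrier $\Re\frac{2z^2}{1-z^2}$. The argument shows that the mean type, when finite, is equal to that exponent, wherever the zeros of the function lie.
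\end{abstract}

\maketitle

\section{Introduction and Motivation}
\label{Intro}

The exponential growth of a function of bounded characteristic in the half-plane $\C_+$ can be read from its canonical factorization. Only the factor $e^{-iaz}$ contributes, and the number $a$ is the {\it mean type} of de Branges' theory \cite{dB}. For spectral problems with gaps one needs the same statement in the complement of the spectrum, where the Martin function takes the place of $\operatorname{Im} z$. This is the subject of the paper \cite{VY} by Volberg and Yuditskii. We give a short proof of its main theorem.

Let $E\ne\R$ be a closed unbounded subset of $\R$, and let $\Omega=\C\setminus E$ be the corresponding {\it Denjoy domain}. All points of $E$ are supposed to be Dirichlet regular; nothing is required of $\infty$. The case treated in \cite{VY} is $E\subset\R_-=(-\infty,0]$. We call a function {\it symmetric} if it takes the same value at $z$ and $\bar z$.

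\medskip

{\bf Definition.} A symmetric Martin function at infinity is a symmetric positive harmonic function $M$ in $\Omega$ that tends to zero at every point of $E$.

\medskip

We fix such an $M$. The following property is assumed throughout \cite{VY}.

\smallskip
\begin{itemize}
\item[(U)] Every non-negative harmonic function in $\Omega$ that tends to zero at all points of $E$ is a multiple of $M$.
\end{itemize}
\smallskip

\noindent It holds for $E\subset\R_-$, see \cite{Be}; we recover this fact in Lemma \ref{unique}.

Let $G$ and $\omega$ be Green's function and the harmonic measure of $\Omega$, and put
$$
P\phi(z):=\int_E\phi(t)\,\omega(dt,z).
$$
For an entire function $f\not\equiv0$ let $z_k$ be its zeros in $\Omega$, counted with multiplicity. Its outer part and its Blaschke product are the multi-valued analytic functions determined, up to unimodular constants, by
$$
\log|f_{out}|=P\log|f|,\qquad \log|B_\Omega|=-\sum_kG(\cdot,z_k).
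$$

{\bf Definition.} The function $f$ has bounded characteristic in $\Omega$ if its lifting to the universal covering is a quotient of bounded analytic functions. Its mean type is
$$
h:=\limsup_{z\to\infty,\ z\in\Omega}\frac{\log|f(z)|}{M(z)}\,.
$$

\begin{thm}[factorization and mean type]
\label{fact}
Let $E\subset\R_-$ or, more generally, let {\rm (U)} hold. Let $f\not\equiv0$ be an entire function of bounded characteristic in $\Omega$. Then $f_{out}$ and $B_\Omega$ are well defined, and for some $a\in\R$
$$
f=B_\Omega\cdot f_{out}\cdot e^{a(M+i\wt M)},
$$
where $\wt M$ is a harmonic conjugate of $M$. If $h<+\infty$, then $h\le a$, and in fact $h=a$.
\end{thm}

With the conclusion $h\le a$ this is \cite[Theorem 1]{VY}; the condition $h<+\infty$ is part of the definition of the class $B_E(h)$ used there. One cannot simply transfer the half-plane result, since the lifting of $M$ may have a representing measure without atoms \cite[Section 3]{VY}. The work has to be done in $\Omega$, and in \cite{VY} it is contained in the following two statements. We prove them for every $E$, without (U). Fix $\delta\in(0,\pi/2)$.

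\begin{thm}
\label{main1}
Let $\phi\in L^1(\omega)$. Then $P\phi(z)=o(M(z))$ as $z\to\infty$, $\delta\le|\arg z|\le\pi-\delta$. If $E\subset\R_-$, this holds for $|\arg z|\le\pi-\delta$.
\end{thm}

\begin{thm}
\label{main2}
Let $c_k\in\R\setminus E$ and $\sum_kG(i,c_k)<\infty$. Then $\sum_kG(z,c_k)=o(M(z))$ as $z\to\infty$, $\delta\le|\arg z|\le\pi-\delta$. If $E$ and all $c_k$ lie in $\R_-$, this holds for $|\arg z|\le\pi-\delta$.
\end{thm}

Since $|B_\Omega|\le1$, the three theorems give at once the version of Theorem \ref{fact} on a ray, in which $h$ need not be finite.

\begin{cor}
Let $E\subset\R_-$, and let $f$ and $a$ be as in Theorem \ref{fact}. Then
$$
\limsup_{x\to+\infty}\frac{\log|f(x)|}{M(x)}\le a.
$$
If the zeros of $f$ lie in $\R_-$, the quotient tends to $a$.
\end{cor}

\noindent{\bf Remark.} Theorems 2 and 3 of \cite{VY} are printed with $z\to\infty$, $z\in\Omega$, and are proved for $z\to+\infty$ along $\R_+$. Some restriction on the approach is necessary. Indeed, for $f\equiv1/2$ the quotient $\log|f_{out}|/M$ is unbounded near every point of $E$, and $\log|B_\Omega|=-\infty$ at every zero. In Theorem \ref{fact}, however, we do let $z$ tend to $\infty$ in an arbitrary way.

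\medskip

Let us describe the earlier proofs and what we take from them. In \cite[Sections 5--7]{VY} ratios of harmonic measures, and of Green's functions, are shown to be monotone on $\R_+$. This is done through the topology of level sets or through Abelian integrals. The Martin function is identified with the limit of these ratios, and the integral or the series is then split into a bounded part and a small tail. We keep this splitting. Bessonov, Luki\'c and Yuditskii \cite[Section 4, see Corollary 4.15]{BLY} treated outer functions without assuming that $E$ is semibounded. They work on the Martin boundary of $\Omega$, and they quote Ancona's boundary Harnack principle for Denjoy domains \cite{An}. The idea of using that principle in this problem is theirs.

Our Lemma \ref{barrier} is a form of Ancona's principle, and the simplification lies in its proof. The short proof of De Silva and Savin \cite{DS}, which covers much more general equations and domains, consists of a Carleson estimate, an iteration over scales, and a final comparison. Here one explicit function replaces all three steps. The lemma also admits superharmonic functions that do not vanish on $E$. So it applies directly to the tails, and the Martin boundary is not needed.

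The barrier combines two known devices. Near the origin it behaves like the harmonic polynomial $\Re z^2$, which Athanasopoulos, Caffarelli and Salsa used in slit domains \cite[Section 5]{ACS}. Its poles are at the points where the contour crosses $\R$, as in Carleman's method for $\log\log$ theorems; on these theorems see \cite{Ras}. Comparisons of particular harmonic measures that are uniform in the removed set can be found in \cite{Be} and \cite{BK}; the latter paper uses a Poisson kernel as a barrier.

\subsection{Classical tools}
\label{tools}

Besides Harnack's inequality and Harnack's convergence theorems we use the following textbook facts; for the first three see \cite[Sections 3.6 and 4.3--4.5]{Ra}.

1) {\it Maximum principle.} Let $w$ be subharmonic and bounded above in an open set $O\subset\Omega$. If $\limsup_{z\to\zeta}w(z)\le0$ for all but finitely many $\zeta\in\partial O\cap\C$, then $w\le0$. In particular, $M$ is unbounded.

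2) The function $G(\cdot,c)$ is bounded outside every neighbourhood of $c$. As $R\to\infty$, Green's function of $\Omega\cap\{|z|<R\}$ increases to $G$, and the restriction of the harmonic measure of this domain to $E\cap(-R,R)$ increases to $\omega$.

3) {\it Poisson--Jensen formula.} If $O$ is a bounded regular domain and $f\not\equiv0$ is entire, then
$$
\log|f(z)|=\int_{\partial O}\log|f(\zeta)|\,\omega_O(d\zeta,z)-\sum_{c\in O,\ f(c)=0}G_O(z,c),\qquad z\in O.
$$

4) If $f$ has bounded characteristic in $\Omega$, then $\log^+|f|$ has a harmonic majorant in $\Omega$. Indeed, on the covering the least harmonic majorant exists, and it is invariant under the covering group.

\section{One barrier gives the boundary Harnack inequality}
\label{BH}

\begin{lem}
\label{barrier}
Let $x\in\R$, $r>0$, and $D=\{z:|z-x|<3r\}$. Let $u>0$ be superharmonic in $D\cap\Omega$ and harmonic in $D\setminus\R$. Let $v\ge0$ be harmonic in $D\cap\Omega$ and tend to zero at every point of $D\cap E$. Then, with $C=72^2$,
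$$
\frac{v(z)}{u(z)}\le C\,\frac{\max_\pm v(x\pm ir)}{\min_\pm u(x\pm ir)}\,,\qquad z=x+iy\in\Omega,\quad |y|<r.
$$
\end{lem}

\begin{proof}
We may assume that $x=0$, $r=1$, $v\not\equiv0$, and that the maximum and the minimum are equal to $1$. By Harnack's inequality,
\begin{equation}
\label{harn}
v(s+it)\le\frac{18}{|t|},\qquad u(s+it)\ge\frac{|t|}{18},\qquad |s|\le1,\quad 0<|t|\le1.
\end{equation}
Indeed, for $t>0$ go from $i$ to $s/2+i$, then to $s+i$, then to $s+it$, each time using the disc of radius $1$ centered at the current point. These steps cost at most the factors $3$, $3$ and $2/t$. The case $t<0$ is the same.

In the square $Q=\{s+it:|s|+|t|<1\}$ consider the harmonic function
$$
\beta(z):=\Re\frac{2z^2}{1-z^2}=\Re\frac1{1-z}+\Re\frac1{1+z}-2.
$$
By the first formula, $\beta\ge0$ on the horizontal diagonal and $\beta\le0$ on the vertical one. In the second formula both real parts are positive on $\overline Q\setminus\{\pm1\}$, and on $\partial Q\setminus\{\pm1\}$ one of them equals $1/(2|t|)$. So on $\partial Q\setminus\{\pm1\}$, by \eqref{harn},
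\begin{equation}
\label{sides}
\beta\ \ge\ \frac1{2|t|}-2\ \ge\ \frac1{4|t|}-4|t|\ \ge\ \frac v{72}-72u.
\end{equation}

The function $w=v/72-72u-\beta$ is subharmonic in $Q\cap\Omega$. It is bounded above, because $\beta\ge-2$ and $v$, extended by zero to $E$, is continuous on $\overline Q$. Its upper limits are non-positive on $\partial Q\setminus\{\pm1\}$ by \eqref{sides}, and also on $Q\cap E$, where $v=0$ and $\beta\ge0$. By the maximum principle $w\le0$. On the vertical diagonal this gives $v\le72^2u$.
\end{proof}

\section{Outer functions and Blaschke products with real zeros are negligible. The proof of Theorems \ref{main1} and \ref{main2}}
\label{negl}

First apply Lemma \ref{barrier} to $u=1$, $v=M$. Together with Harnack's inequality it gives
$$
M(z)\le CM(x+ir)\le9CM(ir),\qquad z=x+iy\in\Omega,\quad r>|z|.
$$
Since $M$ is unbounded, it follows that
\begin{equation}
\label{Minf}
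M(ir)\to\infty,\qquad r\to+\infty.
\end{equation}

We prove both theorems at once. For $k\ge1$ put
$$
u_k=P\big(|\phi|\,\mathbf 1_{\{k-1\le|\phi|<k\}}\big)\quad\text{or}\quad u_k=G(\cdot,c_k),
$$
respectively. It is enough to estimate $U=\sum_ku_k$, and we know that $U(i)<\infty$. Each $u_k$ is bounded near infinity. Each $u_k$ is also non-negative, symmetric, superharmonic in $\Omega$ and harmonic off $\R$, and the tails $T_n=\sum_{k>n}u_k$ inherit these four properties. Lemma \ref{barrier} with $u=T_n$, $v=M$, $z=i$ gives
$$
\frac{T_n(ir)}{M(ir)}\le C\,\frac{T_n(i)}{M(i)},\qquad r>1
$$
(this is trivial if $T_n\equiv0$). By \eqref{Minf} the first $n$ terms of the series are $o(M(ir))$. Hence
$$
\limsup_{r\to+\infty}\frac{U(ir)}{M(ir)}\le C\,\frac{T_n(i)}{M(i)}\,.
$$
Letting $n\to\infty$ we obtain $U(ir)=o(M(ir))$.

Finally, symmetry and Harnack's inequality in $\C_+$ give
$$
\frac{U(z)}{M(z)}\le C_\delta\,\frac{U(i|z|)}{M(i|z|)},\qquad\delta\le|\arg z|\le\pi-\delta.
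$$
If $E$ (and, in Theorem \ref{main2}, every $c_k$) lies in $\R_-$, then $U$ and $M$ are harmonic in $\C\setminus\R_-$, and Harnack's inequality in this domain gives the same estimate for $|\arg z|\le\pi-\delta$. Both theorems are proved.\qed

\section{Mean type is the exponent of the singular factor. The proof of Theorem \ref{fact}}
\label{type}

For completeness we first deduce (U) from Lemma \ref{barrier}, by the usual argument that leads from a boundary Harnack inequality to uniqueness.

\begin{lem}
\label{unique}
If $E\subset\R_-$, then {\rm (U)} holds.
\end{lem}

\begin{proof}
Let $N\ge0$ be harmonic in $\Omega$ and tend to zero on $E$. After subtracting a multiple of $M$ we have $\inf_\Omega N/M=0$. Suppose that $N\not\equiv0$, so that $N>0$. By Harnack's inequality in $\C\setminus\R_-$, for $r>|x|$ the values of $N$ and $M$ at $x\pm ir$ are comparable with their values at $r$, with absolute constants. Take $z\in\Omega$ and $r>\max(1,|z|)$, and use Lemma \ref{barrier} for $(u,v)=(M,N)$ and for $(u,v)=(N,M)$. We get
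$$
\frac{N(i)}{M(i)}\le C_1\frac{N(r)}{M(r)}\le C_1^2\,\frac{N(z)}{M(z)}
$$
with an absolute constant $C_1$. This contradicts $\inf_\Omega N/M=0$.
\end{proof}

\subsection{The factorization}

Choose circles $\Gamma_n=\{|z|=R_n\}$, $R_n\uparrow\infty$, on which $f$ has no zeros, with $R_1$ so large that the regular open sets $\Omega_n=\Omega\cap\{|z|<R_n\}$ are connected. Let $G_n$ and $\omega_n$ be Green's function and the harmonic measure of $\Omega_n$. Put
$$
E_n=E\cap(-R_n,R_n),\qquad v_n^\pm=\int_{\Gamma_n}\log^\pm|f|\,d\omega_n.
$$
The Poisson--Jensen formula in $\Omega_n$ reads
\begin{align*}
\log|f|={}&\Big(\int_{E_n}\log^+|f|\,d\omega_n+v_n^+\Big)\\
&-\Big(\int_{E_n}\log^-|f|\,d\omega_n+v_n^-+\sum_{|z_k|<R_n}G_n(\cdot,z_k)\Big).
\end{align*}
Let $H$ be a harmonic majorant of $\log^+|f|$ in $\Omega$. By the maximum principle the first bracket is at most $H$, so the second is at most $H-\log|f|$. Thus all five non-negative terms stay bounded at each point where $f\ne0$. The two integrals and the sum increase to $P\log^\pm|f|$ and $\sum_kG(\cdot,z_k)$, so $f_{out}$ and $B_\Omega$ are well defined. Along a subsequence, $v_n^\pm$ converge to non-negative harmonic functions $v^\pm$ in $\Omega$.

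By regularity, $v_n^\pm$ tend to zero on $E_n$. Apply Lemma \ref{barrier} with $u=M$, $v=v_n^\pm$, $r=1$, $R_n>|x|+3$, and pass to the limit:
$$
v^\pm(z)\le C\,\frac{v^\pm(x+i)+v^\pm(x-i)}{M(x+i)}\,M(z),\qquad z=x+iy\in\Omega,\quad|y|<1.
$$
The fraction is continuous in $x$, so $v^\pm$ tend to zero on $E$. By (U), $v^+-v^-=aM$ for some real $a$. We arrive at
\begin{equation}
\label{rep}
\log|f|=-\sum_kG(\cdot,z_k)+P\log|f|+aM,
\end{equation}
which is the required factorization.

\subsection{The inequality $h\le a$}

Let $h<+\infty$ and take a real $b>h$. Then for some $R$
\begin{equation}
\label{growth}
\log|f(z)|\le bM(z),\qquad z\in\Omega,\quad|z|>R.
\end{equation}
By continuity, $|f|\le1$ on $E\setminus[-R,R]$. Hence $v=P\log^+|f|$ is bounded and tends to zero on $E\setminus[-R,R]$. By \eqref{rep}, $\log|f|\le aM+v$. So it is enough to show that $v(z)/M(z)\to0$ as $z=x+iy\to\infty$ in $\Omega$.

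In the angles $|y|\ge|x|/4$ this is clear, since there $M(z)\to\infty$ by \eqref{Minf} and Harnack's inequality. If $|y|<|x|/4$ and $|x|>4R$, apply Lemma \ref{barrier} with $u=M$, $r=|x|/4$. The disc $D$ does not meet $[-R,R]$, and therefore
$$
\frac{v(z)}{M(z)}\le\frac{C\sup_\Omega v}{M(x+i|x|/4)}\to0.
$$
This completes the proof of the theorem as it is stated in \cite{VY}.

\subsection{The inequality $h\ge a$}

Suppose that $h<b<a$. By \eqref{growth}, $\log|f|\le bM+A$ in all of $\Omega$ with some constant $A$. Then \eqref{rep} gives, for every $n$,
$$
(a-b)M\le A+n+\sum_{k\le n}G(\cdot,z_k)+W_n,
$$
where
$$
W_n:=P\big((\log^-|f|-n)^+\big)+\sum_{k>n}G(\cdot,z_k).
$$
So the subharmonic function $(a-b)M-W_n$ is bounded above near infinity. As it does not exceed $(a-b)M$, it is also bounded above on bounded sets and has non-positive upper limits on $E$. By the maximum principle $(a-b)M\le W_n$. But $W_n\to0$ at each point where $f\ne0$, a contradiction. Theorem \ref{fact} is proved.\qed

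\end{document}
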